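\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{\Omega_{\rm coh}}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}\newcommand{\br}{\mathbf r}
\newcommand{\cA}{\mathcal A}\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cC}{\mathcal C}
\begin{document}
\title{Effective potential and a universal polarization law in a rapidly rotating
spin-orbit-coupled spin-1 condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field ground states of a harmonically trapped, spin-orbit- and
coherently-coupled spin-1 condensate as the rotation frequency $\Omega$ approaches the trap
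frequency, $\eps=1-\Omega^2\to0$. The two spin-orbit strengths are arbitrary, and the
spin-exchange interaction may have either sign. One closed-form effective potential yields
double-well, toroidal, and crescent-shaped traps. For clouds that are wide compared with the
vortex spacing, we prove that the coarse-grained density converges to a Thomas-Fermi profile
in this potential. When both spin-orbit strengths are nonzero, we further prove that the
spin-expectation per particle $f$ of such clouds obeys
$1-f\sim C_\triangle(\gamma_{\min}\eps/\gamma_{\max}^2)^4\ln(1/\eps)$, with
$C_\triangle=3^{3/2}\Gamma(1/3)^9/(128\pi^5)\approx0.9427$. The deficit is carried by the
vortex cores. To leading order it does not depend on the interactions or the coherent coupling,
so it is the same for ferromagnetic and antiferromagnetic atoms. For one-dimensional
spin-orbit coupling along the spin axis of the coherent coupling, the deficit is smaller than
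every power of $\eps$.
\end{abstract}
\maketitle

\section{Introduction}
Laser dressing has produced spin-orbit (SO) coupling in Bose-Einstein condensates (BECs),
first along one direction for two \cite{lin} or three \cite{campbell} internal states, and then
in two dimensions \cite{wu}. Under rotation, SO coupling acts as a position-dependent Zeeman
field and reshapes the trap. For two components, the resulting separated clouds, rings, and
giant vortices were studied in Refs.~\cite{radic,xu,zhou}, and Thomas-Fermi estimates were
given in Ref.~\cite{mason}. For spin 1, vortex lattices were computed in Ref.~\cite{adhikari},
and Ref.~\cite{wang} is a recent mathematical and numerical study of the ground states.

The closest work is that of Banger, Kumar, Roy, and Gautam \cite{banger}. They solved the
single-particle problem for one-dimensional SO coupling and treated isotropic coupling
variationally. They found numerically that the interacting density peaks at the minima of the
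resulting potentials, and that the spin-expectation per particle $f$ of an antiferromagnetic
BEC approaches one at fast rotation. More is known rigorously about scalar BECs, which enter
the lowest Landau level (LLL) \cite{ho,abn,nr}. Using a sharp Gaussian minorant \cite{openai},
Di Fratta and Slastikov \cite{dfs1} and Cheng \cite{cheng} have shown that the triangular vortex
lattice is optimal there. Crystallization in an isotropic trap and rigidity of the lattice are
treated in Refs.~\cite{dfs2,cheng,rigidity}.

In this paper we prove both observations of Ref.~\cite{banger} in quantitative form for the
interacting three-component system, with arbitrary SO strengths $\gamma_x,\gamma_y$ and coherent
coupling $\Oc$. Write
\begin{equation}
\eps=1-\Omega^2,\qquad \gamma=\max(\gamma_x,\gamma_y),\qquad
\gamma'=\min(\gamma_x,\gamma_y),\qquad \kappa=\gamma'\eps/\gamma^2 .
\end{equation}
Our main finding is the exact rate at which a wide cloud polarizes when $\gamma'>0$:
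\begin{equation}\label{law}
1-f=\left[\frac{3^{3/2}\,\Gamma(1/3)^9}{128\,\pi^5}+o(1)\right]\kappa^4\ln\frac1\eps .
\end{equation}
Singular vortices in a spin-polarized condensate are known to have polar cores
\cite{lovegrove}. Here the core radius is of order $\kappa$ and is fixed by the SO coupling
instead of the spin-exchange energy. The tails of these cores produce the logarithm.

Section~\ref{single} derives the effective potential. The results for the interacting BEC are
stated precisely in Sec.~\ref{bec}. We reduce the Gross-Pitaevskii equations (GPEs) to the LLL
in Sec.~\ref{reduction}, obtain the density and the vortex lattice in Sec.~\ref{density}, and
evaluate $f$ in Sec.~\ref{spin}. Section~\ref{summary} contains the conclusions.

\section{Single-particle picture for general couplings}\label{single}
In oscillator units, the rotating-frame Hamiltonian is \cite{banger}
\begin{equation}
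H_0=\frac{p^2+r^2}{2}-\Omega L_z+\gamma_xS_xp_x+\gamma_yS_yp_y+\Oc S_x ,
\end{equation}
where $S_\nu$ are the spin-1 matrices. Rotations by $\pi$ in space and spin allow us to take
$\gamma_x,\gamma_y,\Oc\ge0$. We fix $\gamma_x,\gamma_y$ with $\gamma>0$, and let $\Oc$ vary with
$\eps$ in any bounded interval. Throughout, $\eps$ is small, and $X\lesssim Y$ means $X\le CY$
with $C$ independent of $\eps$.

Put $\omega=1/\Omega$, $\hat\gamma={\rm diag}(\gamma_x,\gamma_y)$, and
\begin{equation}
\bA=\omega(-y,x),\qquad \bP=\mathbf p-\bA,\qquad D=P_x+iP_y,\qquad
\bB=\hat\gamma\bA+\Oc\mathbf e_x .
\end{equation}
Then $P^2=D^\dagger D+2\omega$ and $[D,D^\dagger]=4\omega$. Since $r^2=\Omega^2A^2$ and
$L_z=\Omega\bA\cdot\mathbf p$, we have exactly
\begin{equation}\label{H}
H_0=\omega+\tfrac12D^\dagger D+\tfrac12\eps A^2+\bB\cdot\bS+(\eps\bA+\hat\gamma\bS)\cdot\bP .
\end{equation}
The choice of $1/\Omega$ instead of $\Omega$ in $\bA$ will absorb the gauge potential of the SO
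coupling. With $b=|\bB|$, the lowest eigenvalue of the potential terms is
\begin{equation}\label{Veff}
V_{\rm eff}=\tfrac12\eps A^2-b=\frac{\eps r^2}{2\Omega^2}
-\sqrt{\Big(\Oc-\frac{\gamma_xy}{\Omega}\Big)^2+\frac{\gamma_y^2x^2}{\Omega^2}} .
\end{equation}
Let $V_0=\min V_{\rm eff}$ and $W=V_{\rm eff}-V_0$. Write $\bB=b\bn$ with
$\bn=(\cos\theta,\sin\theta)$, let $\perp$ denote a positive quarter turn, and set
$\ba=\eps\bA-\hat\gamma\bn$. Completing the square gives
\begin{equation}
V_{\rm eff}=\frac{|\ba|^2}{2\eps}+e(\bn),\qquad
e(\bn)=-\frac{|\hat\gamma\bn|^2}{2\eps}-\Oc n_x,\qquad V_0=\min_{|\bn|=1}e(\bn).
\end{equation}
As $|\nabla W|=\omega|\ba|$, it follows that
\begin{equation}\label{Wbounds}
|\ba|^2\le2\eps W,\qquad |\nabla\sqrt W|\lesssim\sqrt\eps,\qquad
\eps|\bA|\le\gamma+\sqrt{2\eps W},\qquad 0\le\gamma^2-|\hat\gamma\bn|^2\lesssim\eps(1+W).
\end{equation}
Also $\eps b=|\hat\gamma\bn|^2+\ba\cdot\hat\gamma\bn+O(\eps)$. For a small fixed $c_*$ we therefore
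have $b\ge\gamma^2/2\eps$ on $\mathcal D=\{\eps W<c_*\}$, and there
\begin{equation}\label{gap}
\eps(W+b)=\gamma^2+O\big(\sqrt{\eps(1+W)}\big),\qquad
|\hat\gamma\bn^\perp|^2=\gamma'^2+O\big(\eps(1+W)\big).
\end{equation}
On $\mathcal D$, all derivatives of $\bn$, $\ba$, and $\nabla W$ are $O(\eps)$.

The potential has two types of shape. For $\gamma_x\ne\gamma_y$, the function $\eps V_{\rm eff}$
of $\mathbf k=\eps\bA$ is an $O(\eps)$ perturbation of $k^2/2-|\hat\gamma\mathbf k|$, which has two
nondegenerate minima. Hence there are two wells, with principal curvatures asymptotic to $\eps$
and $\eps(1-\gamma'^2/\gamma^2)$. If $\gamma_x>\gamma_y$, they lie at
$\br_{\pm1}=(0,\pm\Omega\gamma/\eps)$, where $V_{\rm eff}=-\gamma^2/2\eps\pm\Oc$. For $\gamma_y=0$
these are the wells of Ref.~\cite{banger}. If $\gamma_y>\gamma_x$, the wells are mirror images
in $x$, whatever the value of $\Oc$.

For $\gamma_x=\gamma_y$, the pair $(b/\gamma,\theta)$ forms polar coordinates in the $\bA$ plane, and
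\begin{equation}\label{ring}
W=\frac\eps2\Big(\frac b\gamma-\frac\gamma\eps-\frac{\Oc\cos\theta}{\gamma}\Big)^2
+\Oc(1-\cos\theta)[1+O(\eps)] .
\end{equation}
Without coherent coupling this is a ring of radius $\Omega\gamma/\eps$. For $\gamma=1$ the radius
is $0.67$ at $\Omega=0.5$ and $9.74$ at $\Omega=0.95$, the variational values of
Ref.~\cite{banger}. Coherent coupling tilts the ring into a crescent. In every case these shapes
show that, for fixed $N$ and $0<\nu\le1$, the areas of the sublevel sets obey
\begin{equation}\label{doubling}
|\{W<N\nu\}|\le C_N|\{W<\nu/2\}| .
\end{equation}

As usual for dressed atoms \cite{dalibard}, we pass to the local spin frame
$U=e^{-i\theta S_z}$. On $\mathcal D$, the operator $K=H_0-\omega-V_0$ becomes
\begin{equation}\label{frame}
U^\dagger KU=\tfrac12D^\dagger D+W+b(S_x+1)
+\big[\ba+\hat\gamma\bn(S_x+1)+\hat\gamma\bn^\perp S_y\big]\cdot\bP+\eps\mathcal L .
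\end{equation}
Here $\mathcal L$ is of first order in $\bP$, and its coefficients and their derivatives are
uniformly bounded. We use the eigenbasis $S_x=-1,0,1$, with phases such that the nonzero entries
of $S_y$ equal $1/\sqrt2$.

Finally, the LLL is the kernel of $D$. It consists of entire functions of $z=x+iy$ multiplied by
$e^{-\omega|z|^2/2}$. Its projector $\Pi$ has a kernel of modulus
$(\omega/\pi)e^{-\omega|\br-\br'|^2/2}$, so Eq.~(\ref{Wbounds}) bounds the commutator
$[\Pi,\sqrt W]$ and gives
\begin{equation}\label{comm}
\|\sqrt W\,\Pi\varphi\|\le\|\sqrt W\varphi\|+C\sqrt\eps\,\|\varphi\| .
\end{equation}
Unmarked norms are $L^2$ norms. We denote by $u_\triangle$ the bounded LLL function with a
triangular lattice of zeros and mean density one. The mean of $|u_\triangle|^4$ is the Abrikosov
ratio $\beta=1.1595\ldots$ \cite{abn,dfs1}.

\section{Rapidly rotating interacting spin-1 BEC}\label{bec}
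Let $\rho=\Phi^\dagger\Phi$ and $\bF=\Phi^\dagger\bS\Phi$, with all three spin components.
A ground state minimizes \cite{ueda}
\begin{equation}
E[\Phi]=\langle\Phi,H_0\Phi\rangle+\frac12\int\big(c_0\rho^2+c_2|\bF|^2\big),\qquad \|\Phi\|=1,
\end{equation}
and its spin-expectation per particle is $f=\int|\bF|$. We assume $c_0>0$ and $g=c_0+c_2>0$, which
covers $^{87}$Rb and $^{23}$Na. For $\Omega<1$, $H_0$ is an elliptic oscillator with compact
resolvent. Ground states therefore exist and, by the usual bootstrap, are Schwartz functions.
They solve the coupled GPEs
\begin{equation}\label{GPE}
K\Phi+\mathcal N=\lambda\Phi,\qquad \mathcal N=(c_0\rho+c_2\bF\cdot\bS)\Phi .
\end{equation}

Let $\chi$ be a smooth cutoff function of $\eps W$, equal to one for $\eps W\le c_*/4$ and to zero
for $\eps W\ge c_*/2$. Define
\begin{equation}
(u,v,w)^T=\chi U^\dagger\Phi,\qquad \psi=\Pi u,\qquad
\cV=\sum_{\psi(z)=0}|\partial_z\psi(z)|^2 .
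\end{equation}
Thus $\cV$ sums the squared slopes of $\psi$ at its vortices. The Thomas-Fermi profile and energy are
\begin{equation}\label{TF}
\sigma=\frac{(\mu-W)_+}{\beta g},\qquad \int\sigma=1,\qquad
e_{\rm TF}=\int\Big(W\sigma+\frac{\beta g}2\sigma^2\Big).
\end{equation}
The width of this cloud is of order $\ell=\sqrt{\mu/\eps}$, and we call the cloud \emph{wide} if
$\ell\to\infty$. At fixed $c_0,c_2$ this is automatic when $\gamma_x\ne\gamma_y$, and also when
$\gamma_x=\gamma_y$ and $\Oc/\eps\to\infty$; see Eqs.~(\ref{mu1}) and (\ref{mu2}).
We prove the following for every choice of ground states as $\eps\to0$.

\medskip\noindent
(i) \emph{For all couplings, $\cV\lesssim1$ and}
\begin{equation}\label{sumrule}
1-f=\frac\pi4\,\cV\,\kappa^4\ln\frac1\eps+O\Big(\eps^4\sqrt{\ln(1/\eps)}\Big).
\end{equation}
(ii) \emph{Suppose the cloud is wide, and let $\cC_R$ be a normalized Gaussian of width
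$1\ll R\ll\ell$. Then}
\begin{equation}\label{profile}
E=\omega+V_0+e_{\rm TF}+o(\mu),\qquad \int|\cC_R*\rho-\sigma|\to0,\qquad
\cV\to\cV_\triangle=\frac{3^{3/2}\Gamma(1/3)^9}{32\pi^6}.
\end{equation}
\emph{In particular, Eq.~(\ref{law}) holds if $\gamma'>0$.}

\smallskip\noindent
(iii) \emph{For $\gamma_y=0$, the $S_x=0$ component vanishes identically for small $\eps$, and}
\begin{equation}\label{expo}
1-f\le\exp\big\{-[\gamma^2-o(1)]\,\eps^{-3/2}\big\}.
\end{equation}

The pure Rashba ring, $\gamma_x=\gamma_y$ and $\Oc=0$, keeps a finite width proportional to
$g^{1/3}$. There (i) holds as stated, while (ii) and Eq.~(\ref{law}) hold when $\eps\to0$ is
followed by $g\to\infty$. To cover this case, we write $C_0$ for constants that do not depend on
$c_0,c_2$ once $\eps$ is small enough.

\subsection{Reduction of the coupled GPEs}\label{reduction}
\emph{Uniform bounds.} Put $\cE=E-\omega-V_0$ and
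$\cF[\varphi]=\int(W|\varphi|^2+g|\varphi|^4/2)$. Let $\varphi$ be a scalar function supported in
${\rm supp}\,\chi$, with $\|\varphi\|\le1$. Expressing $\ba\cdot\bP$ through $D$ and $D^\dagger$ and
integrating by parts gives
\begin{equation}\label{drift}
|\langle\varphi,\ba\cdot\bP\varphi\rangle|\le\|D\varphi\|\,\|\ba\varphi\|+C_0\eps
\le\tfrac14\|D\varphi\|^2+2\eps\|\sqrt W\varphi\|^2+C_0\eps .
\end{equation}
For $\|\varphi\|=1$, the trial spinor $U(\varphi,0,0)^T$ thus yields
\begin{equation}\label{upper}
\cE\le\|D\varphi\|^2+(1+2\eps)\cF[\varphi]+C_0\eps .
\end{equation}
Taking $u_\triangle$ times a smooth bump of radius $\eps^{-1/4}$ about a minimum of $W$, we get
$\cE\lesssim\sqrt\eps$. Equations~(\ref{H}) and (\ref{Wbounds}) also imply
\begin{equation}\label{coercive}
K\ge\tfrac14P^2+\tfrac12W-C .
\end{equation}
Hence $\|\bP\Phi\|$, $\|\sqrt W\Phi\|$, the interaction energy $E_{\rm int}\ge0$, and
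$\lambda=\cE+E_{\rm int}$ are bounded.

Let $\|\Phi\|_k=\sum_{|\alpha|\le k}\|P^\alpha\Phi\|$, where $P^\alpha$ is a product of $|\alpha|$
components of $\bP$. We claim that, for every $k$,
\begin{equation}\label{regular}
\|\Phi\|_{k+1}+\sum_{|\alpha|\le k}\|\sqrt WP^\alpha\Phi\|\le C_k .
\end{equation}
This is known for $k=0$. For the inductive step, apply $P^\alpha$ with $|\alpha|=k$ to
Eq.~(\ref{GPE}) and pair with $P^\alpha\Phi$. The commutator $[P^\alpha,K]$ has order at most $k$
and coefficients $O(1+\sqrt{\eps W})$. After one integration by parts, the nonlinear term is at
most $C\|\Phi\|_{k+1}\|\mathcal N\|_{k-1}\le C\|\Phi\|_{k+1}\|\Phi\|_k^3$, by the covariant Leibniz
rule and $\|\cdot\|_{L^6}\lesssim\|\cdot\|_1$. Both terms are absorbed by Eq.~(\ref{coercive})
after summing over $\alpha$.

Next, following Agmon \cite{agmon}, pair Eq.~(\ref{GPE}) with $\xi^2\Phi$, where $\xi$ is a bounded
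truncation of $e^{\sqrt W}$. The nonlinear term is nonnegative, and the localization error is
$\frac12\int|\nabla\xi|^2\rho\lesssim\eps\int\xi^2\rho$. So $\int(W/2-C)\xi^2\rho\le0$, which gives
$\int e^{2\sqrt W}\rho\lesssim1$. By interpolation with Eq.~(\ref{regular}), all errors caused by
$\chi$ are smaller than any power of $\eps$ in every $\|\cdot\|_k$.

\emph{Elimination of two components.} Put $T=\hat\gamma\bn^\perp\cdot\bP/\sqrt2$. When $v=w=0$,
the nonlinearity is $(g|u|^2u,0,0)^T$. By Eq.~(\ref{frame}), the last two GPEs therefore give
\begin{equation}
\|(W+b)v+Tu\|_k+\|(W+2b)w\|_k\lesssim\eps+\|v\|_{k+2}+\|w\|_{k+2}.
\end{equation}
Since $b\gtrsim1/\eps$, a first use of this bound shows $v,w=O(\eps)$. A second use shows that,
in every $\|\cdot\|_k$,
\begin{equation}\label{slave}
v=-\boldsymbol\tau\cdot\bP u+O(\eps^2),\qquad w=O(\eps^2),\qquad
\boldsymbol\tau=\frac{\hat\gamma\bn^\perp}{\sqrt2\,(W+b)} .
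\end{equation}
The identity $\rho^2-|\bF|^2=|v^2-2uw|^2$ then gives $E_{\rm int}=\frac g2\int|u|^4+O(\eps^2)$.
Up to $O(\eps^2)$, the terms of $\langle\Phi,K\Phi\rangle$ that contain $v$ or $w$ are
$\langle v,(W+b)v\rangle+2{\rm Re}\langle v,Tu\rangle\ge-C_0\eps(1+\|Du\|^2)$.
With Eq.~(\ref{drift}), we obtain
\begin{equation}\label{lower}
\cE\ge(1-2\eps)\cF[u]-C_0\eps .
\end{equation}
In particular, $\cF[u]+|\lambda|\lesssim\sqrt\eps$.

\emph{Distance from the LLL.} We now show that
\begin{equation}\label{close}
\|u-\psi\|_3\lesssim\sqrt\eps .
\end{equation}
By Eqs.~(\ref{Wbounds}) and (\ref{regular}), $\|\ba\cdot\bP u\|_k\lesssim\sqrt\eps$. The first GPE
thus reads
\begin{equation}\label{scalar}
\big(\tfrac12D^\dagger D+W+g|u|^2\big)u=O(\sqrt\eps)\quad\text{in every }\|\cdot\|_k .
\end{equation}
Pair it with $Wu$. The kinetic term is at least
$\frac12\|\sqrt WDu\|^2-C\sqrt\eps\|\sqrt WDu\|\ge-C\eps$, so $\|Wu\|\lesssim\sqrt\eps$. Applying
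$\Pi$ to Eq.~(\ref{scalar}) then gives $\|\Pi(|u|^2u)\|\lesssim\sqrt\eps$.

Next apply $D^k$, with $k=1,2$, and pair with $D^ku$. We have
$D^kD^\dagger D=(D^\dagger D+4\omega k)D^k$, $W\ge0$, and $\|[D^k,W]u\|\lesssim\sqrt\eps$.
Moving one derivative off the cubic term, we find
\begin{equation}\label{higher}
\|u-\psi\|_{k+1}\lesssim\sum_{j=1}^{k+1}\|D^ju\|\lesssim\sqrt\eps+\big\||u|^2u\big\|_{k-1}.
\end{equation}
The first inequality follows by expanding in Landau levels.

To bound the cubic term, we use that every square-integrable LLL function satisfies
\begin{equation}\label{six}
\|\psi\|_{L^6}^3\lesssim\|\Pi(|\psi|^2\psi)\| .
\end{equation}
Indeed, let $m=|\psi|^2*e^{-\nu|\br|}$ with $\nu\le1$. The mean-value inequality gives
$m\gtrsim|\psi|^2$, and
$|m(\br)-m(\br')|\le\nu|\br-\br'|e^{|\br-\br'|}\min\{m(\br),m(\br')\}$. The Gaussian kernel of $\Pi$
and H\"older's inequality then give
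$|\langle m\psi-\Pi(m\psi),|\psi|^2\psi\rangle|\le C\nu\int m|\psi|^4$. For a small fixed $\nu$,
\[
\|\psi\|_{L^6}^6\lesssim\int m|\psi|^4\le2\|m\psi\|\,\|\Pi(|\psi|^2\psi)\|
\lesssim\|\psi\|_{L^6}^3\|\Pi(|\psi|^2\psi)\| ,
\]
which is Eq.~(\ref{six}).

Now $X=\|u\|_{L^6}\to0$, since $u$ is bounded and $\int|u|^4\to0$. The operators $\Pi$ and $\bP\Pi$
are bounded on $L^6$. Equation~(\ref{six}), together with Eq.~(\ref{higher}) for $k=1$, gives
$X^3\lesssim\sqrt\eps+X^2(\sqrt\eps+X^3)$, so $X^3\lesssim\sqrt\eps$. Then
$\|\bP u\|_{L^6}\lesssim X+\sqrt\eps$ and $\||u|^2u\|_1\lesssim\sqrt\eps$.
Equation~(\ref{higher}) for $k=2$ proves Eq.~(\ref{close}).

\subsection{Coarse-grained density and vortex lattice}\label{density}
We turn to (ii). Let $\sigma_0=\mu/\beta g$ be the peak of $\sigma$. By Eq.~(\ref{doubling}),
$|\{W<N\mu\}|\le C_N/\sigma_0$. The constants in this subsection do not depend on $g$, so the
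argument also covers the iterated limit for the ring.

\emph{Upper bound.} We use a projected modulated lattice, as in Ref.~\cite{abn}. For fixed
$\nu>0$, let $\varphi=\sigma/\sqrt{\sigma+\nu\sigma_0}$, so that
$|\nabla\varphi|\le C_\nu\sqrt{\sigma_0}/\ell$. The kernel of $\Pi$ reproduces $u_\triangle$, and hence
\[
\|(1-\Pi)(\varphi u_\triangle)\|_{L^p}\lesssim\|\nabla\varphi\|_{L^p}
=o(\sigma_0^{1/2-1/p}),\qquad p=2,4 .
\]
Insert the normalized function $\chi\Pi(\varphi u_\triangle)$ in Eq.~(\ref{upper}), use
Eq.~(\ref{comm}), and average $|u_\triangle|^2$ and $|u_\triangle|^4$ over lattice cells. Letting
$\nu\to0$ afterwards gives $\cE\le e_{\rm TF}+o(\mu)$. With Eqs.~(\ref{comm}), (\ref{lower}), and
(\ref{close}), this yields
\begin{equation}\label{chain}
\cF[\psi]\le\cE+o(\mu)\le e_{\rm TF}+o(\mu),\qquad \int\big|\rho-|\psi|^2\big|\to0 .
\end{equation}
In particular, $\varrho=|\psi|^2$ obeys $\int W\varrho\lesssim\mu$ and $\int\varrho^2\lesssim\sigma_0$.

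\emph{Lower bound.} In Fourier formulas we rescale lengths so that each vortex occupies unit
area, and use $\hat\varrho(k)=\int e^{-2\pi ik\cdot\br}\varrho$. Put $s(k)=\sqrt3|k|^2/2$. This is an
integer on the unit-area triangular lattice and on its dual. We rely on the following result.

\smallskip\noindent
\emph{There is a real radial Schwartz function $\cM$ with $\cM(k)\le e^{-\pi|k|^2}$ and
$\hat\cM\ge0$. Equality holds at the nonzero points of the unit-area triangular lattice and of its
dual, respectively. The inequalities are strict whenever $s(k)$ is not an integer.}

\smallskip\noindent
The signs and contacts are Theorem 1.2 of Ref.~\cite{openai}. Strictness follows from
Proposition 4.3 of Ref.~\cite{cheng}, where it is derived from estimates of Ref.~\cite{openai}.
We need strictness only for the limit of $\cV$. Statements (i) and (iii) do not use this result.

Let $T_k$ be the magnetic translations, with $T_kT_{k'}=e^{i\pi k\wedge k'}T_{k+k'}$, and let
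$\cA(k)=\langle\psi,T_k\psi\rangle$. Then $\hat\varrho(k)=e^{-\pi|k|^2/2}\cA(k^\perp)$. Moyal's
orthogonality relation \cite{folland}, applied to the translates of $\psi$ by $\pm x/2\pm q/4$,
gives for $x,q\in\mathbb R^2$
\begin{equation}\label{moyal}
\int\cA(k+\tfrac q2)\,\overline{\cA(k-\tfrac q2)}\,e^{2\pi ik\wedge x}\,dk
=\cA(x+\tfrac q2)\,\overline{\cA(x-\tfrac q2)} .
\end{equation}
At $q=0$ this implies $\int\cM|\cA|^2=\int\hat\cM|\cA|^2$. As on the torus \cite{dfs1,cheng},
we conclude that
\begin{equation}
\int\varrho^2=\int J|\hat\varrho|^2,\qquad J=1+e^{\pi|k|^2}(\hat\cM-\cM)\ge0 .
\end{equation}
Poisson summation gives $J(0)=\beta$, so $(J-\beta)\hat\cC_R^2\to0$ uniformly as $R\to\infty$.

Let $\tilde\varrho=\cC_R*\varrho$. Since $R\ll\ell$, Eq.~(\ref{Wbounds}) gives
$\int W\tilde\varrho\le\int W\varrho+o(\mu)$. Moreover $W+\beta g\sigma\ge\mu$, with equality where
$\sigma>0$. Expanding about $\sigma$, we obtain
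\begin{equation}\label{deficit}
\cF[\psi]\ge e_{\rm TF}+\frac{\beta g}2\|\tilde\varrho-\sigma\|^2
+\frac g2\int J(1-\hat\cC_R^2)|\hat\varrho|^2-o(\mu).
\end{equation}
With Eq.~(\ref{chain}), this proves the energy formula and shows that both nonnegative terms are
$o(\mu)$. So $\tilde\varrho-\sigma\to0$ in $L^1$ on ${\rm supp}\,\sigma$, whose area is
$O(1/\sigma_0)$. Since $\int\tilde\varrho\to1$, the convergence holds on the whole plane, and the
density statement follows.

Define $Y$ by $\hat Y=(e^{2\pi is(k)}-1)e^{-|k|^2}\hat\varrho$. By strictness, for any $\nu>0$ the
squared modulus of this multiplier is at most $\nu+C_\nu J(1-\hat\cC_R^2)$. Hence
\begin{equation}\label{Y}
\|Y\|^2=o(\sigma_0).
\end{equation}

\emph{Identification of the lattice.} We claim that a nonzero, polynomially bounded LLL function
$\psi$ with $Y=0$ is a multiple of a rotated magnetic translate of $u_\triangle$. Cheng
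\cite{cheng} used the integer shells to classify optimal states on tori; see also
Refs.~\cite{dfs2,rigidity}. We include a proof of the planar form that we need.

Convolve $\varrho$ with a nonzero, nonnegative Schwartz function whose spectrum lies in $s<1$. The
result is harmonic because $Y=0$, and it is nonnegative, so it is constant. By the mean-value
inequality, $\varrho$ is bounded.

The Bargmann transform identifies $\psi$ with a tempered distribution on the line. Its ambiguity
function $\cA$ is tempered, and Eq.~(\ref{moyal}) holds by continuity as an identity of
distributions in $(x,q)$ \cite{folland}. Now $Y=0$ means $e^{2\pi is}\cA=\cA$. The integrand in
Eq.~(\ref{moyal}) is therefore unchanged by the factor $e^{2\pi i\sqrt3\,k\cdot q}$, so the right
side is invariant under $x\to x\pm\sqrt3\,q^\perp$. Thus, if $k_1,k_2\in{\rm supp}\,\cA$, then
$k_1\pm\sqrt3(k_1-k_2)^\perp\in{\rm supp}\,\cA$.

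Put $s_i=s(k_i)$, $I_1=3k_1\wedge k_2$, and $I_2=3s(k_1-k_2)$. Since $s$ is an integer on
${\rm supp}\,\cA$, the numbers $I_2\pm I_1$ are integers. The identity
$(k_1\cdot k_2)^2+(k_1\wedge k_2)^2=|k_1|^2|k_2|^2$ becomes
\begin{equation}
3I_1^2+(3s_1+3s_2-I_2)^2=36s_1s_2 .
\end{equation}
If $2I_1$ and $2I_2$ were odd, four times this equation would read $4\equiv0$ modulo 8. So $I_1$ and
$I_2$ are integers. Reducing modulo 3 and then modulo 9 shows that both are divisible by 3.

It follows that $s$ and $\wedge$ are integer valued on the group $\mathbb L$ generated by
${\rm supp}\,\cA$. In particular $\mathbb L$ is discrete, and
$\mathbb L\subset\mathbb L^\circ=\{x:x\wedge\mathbb L\subset\mathbb Z\}$. As $\varrho$ is bounded,
$\hat\varrho$ is a sum of point masses, and $\varrho$ is $\mathbb L^\circ$ periodic. For
$x\in\mathbb L^\circ$, the functions $T_x\psi$ and $\psi$ have equal moduli, so by analyticity they
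are proportional. These $T_x$ must then commute, which gives
$\mathbb L^\circ\subset\mathbb L^{\circ\circ}=\mathbb L$. Hence $\mathbb L=\mathbb L^\circ$ is a
lattice of unit cell area with $|k|^2\ge2/\sqrt3$ at its nonzero points. Only the triangular lattice
has this property. A joint eigenfunction of its translations is a translated theta function,
which proves the claim.

\emph{The vortex sum.} In the original units, with $\omega\to1$, $|u_\triangle|$ is proportional to
$|\theta_1(\pi z/d_0\,|\,\tau_0)|e^{-y^2}$, where $\tau_0=e^{i\pi/3}$ and
$d_0^2\,{\rm Im}\,\tau_0=\pi$. The Fourier series of $\theta_1$ shows that the square of this function
has integral $d_0\sqrt{\pi/2}$ over a cell. Its slope at a zero is $2\pi|\eta(\tau_0)|^3/d_0$, where
the Dedekind function has the classical value $|\eta(\tau_0)|=3^{1/8}\Gamma(1/3)^{3/2}/2\pi$.
The squared slope per unit mass is therefore
\begin{equation}
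4\sqrt2\,({\rm Im}\,\tau_0)^{3/2}|\eta(\tau_0)|^6=\cV_\triangle\approx1.2003 .
\end{equation}

To transfer this value to the ground state, fix large $d$ and $N$. Let $\xi_d$ be a smooth bump of
integral one, dilated to radius $d$, and set
\[
\Delta(\br)=\sum_{\psi(z)=0}\xi_d(\br-z)|\partial_z\psi(z)|^2-\cV_\triangle(\xi_d*\varrho)(\br).
\]
Then $\int\Delta=\cV-\cV_\triangle\|\psi\|^2$. Let $\bar\varrho(\br)$ be the mean of $\varrho$ over
the disk of radius $3d$ about $\br$. The local bound (\ref{slopes}), proved independently below,
gives $|\Delta|\lesssim\bar\varrho$. For an exact triangular state, periodicity gives
$|\Delta|\lesssim\bar\varrho/d$.

Call a point good if, at that point,
\[
W<N\mu,\qquad (1+|\br|)^{-3}*\varrho^2\le N\sigma_0^2,\qquad
(1+|\br|)^{-3}*|Y|^2\le\sigma_0^{3/2}\|Y\| .
\]
The first condition fails on a set carrying $O(1/N)$ of $\int\bar\varrho$. By Chebyshev's inequality
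and Eq.~(\ref{Y}), the others fail on an area $[O(1/N)+o(1)]/\sigma_0$. The Cauchy-Schwarz inequality
then bounds the contribution of all bad points to $\int|\Delta|$ by $CN^{-1/2}+o(1)$.

Along any sequence of good points, the recentered functions $\psi/\sqrt{\sigma_0}$ obey a common
polynomial bound. By Montel's theorem, a subsequence converges locally uniformly. The limit has
$Y=0$, so it is zero or triangular. The local vortex sum converges as well, by Eq.~(\ref{slopes}) in
the first case and by Hurwitz's theorem in the second. Thus
$|\Delta|\le C\bar\varrho/d+o(\sigma_0)$ uniformly on the good set, whose area is at most
$C_N/\sigma_0$. We obtain $\limsup|\cV-\cV_\triangle|\lesssim d^{-1}+N^{-1/2}$, and letting
$d,N\to\infty$ completes the proof of (ii).

\subsubsection{Role of the coherent coupling}
For $\gamma_x>\gamma_y$, normalizing Eq.~(\ref{TF}) in the two wells gives, to leading order,
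\begin{equation}\label{mu1}
\mu^2+(\mu-2\Oc)_+^2=\mu_*^2,\qquad \mu_*^2=\frac{\beta g\eps}{\pi}\sqrt{1-\gamma'^2/\gamma^2}.
\end{equation}
The two terms are proportional to the populations of the wells. With $\zeta=2\Oc/\mu_*$, the
limiting population imbalance is $\zeta\sqrt{2-\zeta^2}$ for $\zeta\le1$, and the upper well empties
for $\zeta\ge1$. This quantifies the unequal splitting seen in Ref.~\cite{banger}. For
$\gamma_y>\gamma_x$, each well holds half of the atoms and $\mu\simeq\mu_*/\sqrt2$.
For $\gamma_x=\gamma_y$, Eq.~(\ref{ring}) gives
\begin{equation}\label{mu2}
\mu\simeq\frac\eps2\Big(\frac{3\beta g}{4\pi\gamma}\Big)^{2/3}\quad(\Oc=0),\qquad
\mu\simeq\Big(\frac{\beta g}{\pi\gamma}\Big)^{1/2}\Oc^{1/4}\eps^{3/4}\quad(\Oc/\eps\to\infty).
\end{equation}
Any fixed coherent coupling thus turns the ring into a crescent about the negative $y$ axis, with
an opening angle of order $(\eps/\Oc)^{3/8}$.

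\subsection{Spin-expectation per particle and vortex cores}\label{spin}
We now prove (i). In the Cartesian spin basis, let $\varsigma_1\ge\varsigma_2$ be the singular values
of the real $3\times2$ matrix $({\rm Re}\,\Phi,{\rm Im}\,\Phi)$. Then
$\rho=\varsigma_1^2+\varsigma_2^2$ and $|\bF|=2\varsigma_1\varsigma_2$. Hence
$\sqrt{\rho-|\bF|}=\varsigma_1-\varsigma_2$ is a Lipschitz function of the spinor. For a spinor
$(u,v,0)^T$, we have $\rho-|\bF|=G(|u|,|v|)$, where
\begin{equation}\label{G}
G(x_1,x_2)=\frac{x_2^4}{x_1^2+x_2^2+x_1\sqrt{x_1^2+2x_2^2}} .
\end{equation}
This function is homogeneous of degree two, decreases in $x_1$, and increases in $x_2$.
For large $x$, $G(x,1)=1/(2x^2)+O(x^{-4})$.

Take a smooth partition of unity $\xi_Q=\xi(\cdot-Q)$, $Q\in\mathbb Z^2$, supported in unit disks.
Since $|\nabla\boldsymbol\tau|\lesssim\eps^2$, Eq.~(\ref{slave}) and the Lipschitz property give
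\begin{equation}\label{cells}
\sqrt{1-f}=\Big[\sum_Q\int\xi_Q\,G\big(|u|,|\boldsymbol\tau(Q)\cdot\bP u|\big)\Big]^{1/2}+O(\eps^2),
\end{equation}
where the sum runs over the disks that meet ${\rm supp}\,\chi$. If $\gamma'=0$, then
$\hat\gamma\bn^\perp$ is zero or has length $\gamma\Oc/b$. In that case $\boldsymbol\tau=O(\eps^2)$
and $1-f=O(\eps^4)$, in agreement with Eq.~(\ref{sumrule}).

For $\gamma'>0$ we need an estimate that also holds near clustered or degenerate zeros. Let
$\varphi=\varphi_0+\varphi_1$ on $|z|<3$. Suppose that $\varphi_0$ is holomorphic with
$|\varphi_0|\le M$, and that $\varphi_1$ is smooth with $C^1$ and $H^2$ norms at most $\delta$. Let
$\xi\ge0$ be Lipschitz and supported in $|z|\le1$, and let $m$ be bounded. We claim that, for small
$t>0$ and $L=\ln(1/t)$,
\begin{gather}
\sum_{\varphi_0(z)=0,\ |z|\le1}|\varphi_0'(z)|^2\lesssim M^2,\label{slopes}\\
\frac1{t^4}\int\xi\,G\big(|\varphi|,t|\varphi_y+m\varphi|\big)
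=\pi L\sum_{\varphi_0(z)=0}\xi(z)|\varphi_0'(z)|^2
+O\Big(M^2\ln L+\frac{\delta^2}t\sqrt L\Big).\label{core}
\end{gather}

To prove this, take $M=1$ and, enlarging $\delta$ if necessary, $\delta\ge t$. By Eq.~(\ref{G}),
$t^{-4}G$ is at most $C(\mathcal I+|\varphi|^2)$, where
\[
\mathcal I=\frac{|\varphi_y|^4}{|\varphi|^2+t^2|\varphi_y|^2}.
\]
The term $|\varphi|^2$ contributes $O(1+\delta^2)$, which is within the error. Write
$h=|\varphi_0'|$. Integrating the identity
$\nabla^2\ln(1+h^2/\Lambda^2)=4\Lambda^2|\varphi_0''|^2/(\Lambda^2+h^2)^2$ against a cutoff gives,
for every $\Lambda>0$,
\begin{equation}\label{second}
\int_{|z|<2,\ h\le\Lambda}|\varphi_0''|^2\lesssim\Lambda^2\ln(2+1/\Lambda).
\end{equation}
We distinguish three ranges of the slope $h$.

\emph{Slopes below $10\delta$.} Here $|\varphi_y|\le\Lambda=11\delta$. On a vertical segment of
$[-1,1]^2$, put $Z=\varphi/\varphi_y$ wherever $\varphi_y\ne0$. Since
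$Z_y=1-Z\varphi_{yy}/\varphi_y$, for every $t'>0$ we have
\[
\frac{t'^2}{(|Z|^2+t'^2)^{3/2}}\le\partial_y\frac{{\rm Re}\,Z}{\sqrt{|Z|^2+t'^2}}
+\frac{|\varphi_{yy}|}{|\varphi_y|}.
\]
Multiply by $\min\{|\varphi_y|,(2\Lambda-|\varphi_y|)_+\}^2$, which vanishes with $\varphi_y$, and
integrate by parts in $y$. The right side is then at most
$2\Lambda^2+3\Lambda\int_{|\varphi_y|\le2\Lambda}|\varphi_{yy}|\,dy$. Now divide by $t'^2$ and
integrate over $t'>t$ and over $x$. We use $\mathcal I=|\varphi_y|^2/(|Z|^2+t^2)$ and
$\int_t^\infty(|Z|^2+t'^2)^{-3/2}dt'\ge\frac12(|Z|^2+t^2)^{-1}$. The result is
\begin{equation}\label{low}
\int_{|z|\le1,\ h<10\delta}\mathcal I\lesssim
\frac\Lambda t\Big(\Lambda+\int_{|z|<2,\ h\le3\Lambda}|\varphi_0''|\Big)
\lesssim\frac{\delta^2}t\sqrt L ,
\end{equation}
where the last step uses Eq.~(\ref{second}) and the Cauchy-Schwarz inequality.

\emph{Slopes above $10\delta$.} To each point $|z|\le5/4$ with $h>0$, attach the disk of radius
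$r_z=ch/(|\varphi_0''|+\sqrt h)$, with $c$ small. Then $h\lesssim r_z\le c\sqrt h$, and $\varphi_0'$
differs from $\varphi_0'(z)$ by at most $h(z)/10$ on the five times larger disk. Since
$\varphi_0'''$ is bounded, $h(z)^2$ is at most a constant times the integral of
$|\varphi_0''|^2+h$ over the attached disk. By Eq.~(\ref{second}), any disjoint family of these disks
with centers $z_i$ and $h(z_i)\le\Lambda\lesssim1$ therefore obeys
\begin{equation}\label{pack}
\sum_ih(z_i)^2\lesssim\Lambda .
\end{equation}
The disks attached to distinct simple zeros are disjoint, because $\varphi_0$ is injective on the
larger disks. This proves Eq.~(\ref{slopes}).

If $h(z_i)\ge10\delta$, then on the larger disk $|\varphi_y|$ is comparable to $h(z_i)$, and
$|\varphi(z)-\varphi(z')|\ge\frac45h(z_i)|z-z'|$. Let $z_*$ minimize $|\varphi|$ on its closure. Then
$|\varphi(z)|\ge\frac25h(z_i)|z-z_*|$, and so $\mathcal I\lesssim h(z_i)^2/(|z-z_*|^2+t^2)$.
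Vitali's covering lemma and Eq.~(\ref{pack}) give
\begin{equation}\label{middle}
\int_{|z|\le1,\ 10\delta\le h\le\Lambda}\mathcal I\lesssim\Lambda L .
\end{equation}
If $\delta>t^{1/3}$, then $L\lesssim\delta^2/t$, and Eqs.~(\ref{slopes}), (\ref{low}), and
(\ref{middle}) already prove Eq.~(\ref{core}). So assume $\delta\le t^{1/3}$ and take
$\Lambda=2/L$. The region $10\delta\le h\le2/L$ contributes $O(1)$ to the left side of
Eq.~(\ref{core}). By Eq.~(\ref{pack}), the zeros with $h<1/L$ contribute $O(1)$ to the right side.

\emph{Slopes above $1/L$.} Around each zero $|z_j|\le5/4$ with $h_j=h(z_j)\ge1/L$, take the core
disk of radius $L^{-2}$. These disks are disjoint. On each, the differential of $\varphi$ equals
multiplication by $\varphi_0'(z_j)$ up to a relative error $O(1/L)$. Thus $\varphi$ has a zero
$z_j'$ within $O(\delta L)$ of $z_j$, and
\[
|\varphi|=h_j|z-z_j'|\,[1+O(1/L)],\qquad |\varphi_y+m\varphi|=h_j[1+O(1/L)] .
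\]
We have $2\pi\int_0^{L^{-2}/t}G(x,1)\,x\,dx=\pi L+O(\ln L)$. By monotonicity and homogeneity of $G$,
this disk therefore contributes $h_j^2[\pi L\xi(z_j)+O(\ln L)]$. Summing gives the main term of
Eq.~(\ref{core}).

At a point with $h\ge2/L$ outside the core disks, we have $|\varphi_0|\ge hL^{-2}/2$. Otherwise
Rouch\'e's theorem would place a zero of slope at least $1/L$ within distance $L^{-2}$. Hence
$|\varphi|\gtrsim hL^{-2}$ there. The covering argument, with $t$ replaced by $L^{-2}$, bounds the
contribution of these points by $O(\ln L)$. This proves Eq.~(\ref{core}).

\emph{Summation over cells.} After a magnetic translation to $Q$ and a rotation that aligns
$\boldsymbol\tau(Q)$ with the $y$ axis, take
\[
\varphi=ue^{\omega|z|^2/2},\qquad \varphi_0=\psi e^{\omega|z|^2/2},\qquad
\xi=\xi_Qe^{-\omega|z|^2},\qquad t_Q=|\boldsymbol\tau(Q)| .
\]
By Eq.~(\ref{gap}), $t_Q$ is comparable to $\eps$ and equals
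$(\kappa/\sqrt2)\{1+O(\sqrt{\eps[1+W(Q)]})\}$. The mean-value inequality with Eq.~(\ref{comm}), and
the Sobolev inequality with Eq.~(\ref{close}), give
\[
\sum_Q[1+W(Q)]M_Q^2\lesssim1,\qquad \sum_Q\delta_Q^2\lesssim\eps .
\]
With Eq.~(\ref{slopes}), the first bound shows that $\cV\lesssim1$ for all couplings, and that the
cells missing ${\rm supp}\,\chi$ contribute $O(\eps)$ to $\cV$. The bracket in Eq.~(\ref{cells})
therefore equals $\frac\pi4\cV\kappa^4\ln(1/\eps)+O(\eps^4\sqrt{\ln(1/\eps)})$. Squaring
Eq.~(\ref{cells}) proves (i), and (ii) then gives Eq.~(\ref{law}).

The computation also describes the spin-texture of the leading-order spinor. At a distance $r\ll1$
from an isolated vortex, $|v/u|\simeq\kappa/(\sqrt2\,r)$. The spinor is polar at the center, and
outside the core its magnetization deficit is $1-|\bF|/\rho\simeq\kappa^4/8r^4$. The density grows
as $r^2$, so each decade in $r$ between $\kappa$ and the vortex spacing contributes equally.

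\subsubsection{One-dimensional SO coupling}
For $\gamma_y=0$, $H_0$ is diagonal in the eigenbasis $S_x=j$. Denote the components by $\phi_j$.
The $j=0$ block is nonnegative, while the chemical potential is $-\gamma^2/2\eps+O(1)$. The $j=0$
component of $\mathcal N$ is bounded by $C\rho|\phi_0|$, and $\rho\lesssim1$ by
Eq.~(\ref{regular}). Pairing that GPE with $\phi_0$ forces $\phi_0=0$ for small $\eps$. An empty
$j=0$ component was observed numerically in Ref.~\cite{banger}. It follows that
$1-f=2\int\min(|\phi_{+1}|^2,|\phi_{-1}|^2)$.

Each block $j=\pm1$ is a magnetic kinetic energy plus the potential
$\eps|\br-\br_j|^2/2-\gamma^2/2\eps+j\Oc$ \cite{banger}. Fix $0<\nu<1$ and use truncations of the
Agmon weight $\xi=\exp(\nu\sqrt\eps\,|\br-\br_j|^2/2)$. This gives
\[
\int\big[\tfrac12(1-\nu^2)\eps|\br-\br_j|^2-C\big]\xi^2|\phi_j|^2\le0 ,
\]
and hence $\int\xi^2|\phi_j|^2\le e^{C_\nu/\sqrt\eps}$. Every point is at distance at least
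$\Omega\gamma/\eps$ from one of the two centers. Since $\nu<1$ is arbitrary, Eq.~(\ref{expo})
follows, and (iii) is proved.

\section{Summary and conclusions}\label{summary}
The potential (\ref{Veff}) governs a rapidly rotating spin-1 BEC for any ratio of the SO strengths,
with or without coherent coupling. For wide clouds it fixes the energy, the coarse-grained density,
and the populations of the wells. Every ground state becomes fully polarized, with
$1-f\lesssim\eps^4\ln(1/\eps)$. For a wide cloud with two-dimensional SO coupling this rate is
attained, and Eq.~(\ref{law}) gives its coefficient. Ferromagnetic and antiferromagnetic BECs thus
share the leading correction to $f=1$ as well as the limit. For $\gamma_y=0$, the deficit comes only
from the overlap of two distant clouds and is exponentially small.

These are asymptotic results within mean-field theory, which requires many atoms per vortex. The
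logarithm grows slowly, so Eq.~(\ref{law}) should not be read as an accurate number at
$\Omega=0.95$. For the pure Rashba ring at fixed $g$, Eq.~(\ref{sumrule}) holds, but we have evaluated
$\cV$ only as $g\to\infty$. We do not claim that the exponent in Eq.~(\ref{expo}) is optimal.

\begin{thebibliography}{99}
\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature {\bf 471}, 83 (2011).
\bibitem{campbell} D. L. Campbell {\it et al.}, Nat. Commun. {\bf 7}, 10897 (2016).
\bibitem{wu} Z. Wu {\it et al.}, Science {\bf 354}, 83 (2016).
\bibitem{radic} J. Radi\'c, T. A. Sedrakyan, I. B. Spielman, and V. Galitski,
Phys. Rev. A {\bf 84}, 063604 (2011).
\bibitem{xu} X.-Q. Xu and J. H. Han, Phys. Rev. Lett. {\bf 107}, 200401 (2011).
\bibitem{zhou} X.-F. Zhou, J. Zhou, and C. Wu, Phys. Rev. A {\bf 84}, 063624 (2011).
\bibitem{mason} A. Aftalion and P. Mason, Phys. Rev. A {\bf 88}, 023610 (2013).
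\bibitem{adhikari} S. K. Adhikari, arXiv:2006.00646.
\bibitem{wang} J. Wang, W. Yang, Y. Yuan, and Y. Zhang, arXiv:2602.17950.
\bibitem{banger} P. Banger, R. Kishor Kumar, A. Roy, and S. Gautam, {\it Effective potentials in a
rotating spin-orbit-coupled spin-1 spinor condensate}, arXiv:2110.02185.
\bibitem{ho} T.-L. Ho, Phys. Rev. Lett. {\bf 87}, 060403 (2001).
\bibitem{abn} A. Aftalion, X. Blanc, and F. Nier, J. Funct. Anal. {\bf 241}, 661 (2006).
\bibitem{nr} D.-T. Nguyen and N. Rougerie, Pure Appl. Anal. {\bf 4}, 535 (2022).
\bibitem{openai} OpenAI, preprint on sharp Gaussian minorants for the triangular lattice (2026),
as quoted in Refs.~\cite{dfs1,cheng}.
\bibitem{dfs1} G. Di Fratta and V. V. Slastikov, {\it The triangular Abrikosov constant and the
Thomas-Fermi $\Gamma$-limit of rotating Bose-Einstein condensates}, arXiv:2611.17543.
\bibitem{cheng} Q. Cheng, {\it The Abrikosov ratio in the lowest Landau level: sharp values,
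rigidity, and stability}, arXiv:2612.12459.
\bibitem{dfs2} G. Di Fratta and V. V. Slastikov, {\it Vortex crystallization in rapidly rotating
Bose-Einstein condensates: I}, arXiv:2612.25476.
\bibitem{rigidity} {\it Rigidity of the Abrikosov lattice}, arXiv:2612.10083.
\bibitem{lovegrove} J. Lovegrove, M. O. Borgh, and J. Ruostekoski, arXiv:1512.06803.
\bibitem{dalibard} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg,
Rev. Mod. Phys. {\bf 83}, 1523 (2011).
\bibitem{ueda} Y. Kawaguchi and M. Ueda, Phys. Rep. {\bf 520}, 253 (2012).
\bibitem{agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic
Equations} (Princeton University Press, 1982).
\bibitem{folland} G. B. Folland, {\it Harmonic Analysis in Phase Space}
(Princeton University Press, 1989), Chap.~1.
\end{thebibliography}
\end{document}
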